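# Recovery of planar domain walls in black hole spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically a planar domain wall of a test scalar field passing through a Kerr–Newman black hole. For the $\phi^4$, sine-Gordon and other double-well models we prove that the wall recovers its shape and velocity in the mean. At time $t$, the energy in excess of the Bogomolny bound within a distance of order $t$ from the hole is $O(t^{1+\epsilon})$, while the wall itself carries there an energy of order $t^2$. Outside a set of area $O(t^{1+\epsilon})$ the field is close to a translated kink. These statements hold for every velocity $v\ge 2/5$, every ratio of black hole mass to wall thickness, and arbitrarily large initial perturbations. For small black holes and small perturbations they hold at all velocities. Axial symmetry is assumed only if the black hole rotates.

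## I. Introduction

Domain walls can form whenever a scalar field has disconnected vacua. They appear in many cosmological models [1] and are a target of laboratory searches [2]. A wall crossing a galaxy meets black holes, and one would like to know whether it survives these encounters. In this paper we answer this question by energy estimates.

Static walls near a black hole were constructed numerically in [3]. The escape of a black hole from a wall and the perforation of axionic walls were simulated in [4, 5], and thin branes pierced by a mass were treated in linearised gravity in [6, 7]. The work closest to ours is that of Ficek and Mach [8]. They simulated axially symmetric transits of a $\phi^4$ wall of one fixed thickness, with velocities $v\ge1/2$. The wall was strongly distorted and then flattened again, which suggested stability. Recently Gatlik et al. [9] studied a $2+1$ dimensional model of a wall crossing a star, using simulations and collective coordinates. We know of no proof that a wall is stable in a transit.

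On the mathematical side, planar kinks in flat spacetime are known to be stable under small perturbations [10, 11]. Thin walls follow timelike minimal surfaces on bounded time intervals on which these surfaces are smooth [12]. Neither result applies to a transit, in which the deformation is large and parts of the wall may pinch off. Reaction-diffusion fronts do recover behind an obstacle [13], but that theory uses the maximum principle.

We prove the stability suggested in [8], in the mean sense and with a rate, for all velocities considered there and beyond. We also allow any wall thickness, general potentials, large perturbations and, for non-rotating holes, solutions without symmetry. Two ideas are borrowed. Weighted versions of the Bogomolny bound [14] were used for wave equations by Jerrard [12], and multipliers interpolating between rest frames come from the theory of multi-solitons [15]. The new element is an interpolation along a null direction whose cost grows more slowly than the area of the wall, whatever the size of the solution.

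We use the signature $(-,+,+,+)$ and natural units. Bars denote Minkowskian quantities, $\mathbf x=(x_\perp,z)$, and $J\cdot d\psi=J^\mu\partial_\mu\psi$. We write $A\approx B$ if $A/C\le B\le CA$.

## II. Domain walls in the Minkowski spacetime

We consider the equation
$$\Box\phi=V'(\phi).\tag{1}$$
The potential $V\ge0$ is smooth and positive on $(-\eta,\eta)$, and it satisfies
$$V(\pm\eta)=0,\quad V''(\pm\eta)>0,\quad |V'|\le C(1+V),\quad |V''|\le C(1+\phi^2).\tag{2}$$
Examples are $V=\frac\lambda4(\phi^2-\eta^2)^2$ and the sine-Gordon potential. Let $Y=\sqrt{2V}$ on $[-\eta,\eta]$ and $Y=0$ elsewhere, and put
$$W(\phi)=\int_{-\eta}^\phi Y,\qquad \sigma=W(\eta).$$
Then $Y$ is Lipschitz, $Y^2\le 2V$, and $0\le W\le\sigma$. The kink $h$ is defined by $h'=Y(h)$ and $W(h(0))=\sigma/2$. It tends to $\pm\eta$ exponentially. A planar wall with velocity $0<v<1$ is
$$\phi_v=h\big(\gamma(z-vt)\big),\qquad\gamma=(1-v^2)^{-1/2}.$$

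We introduce the null coordinates
$$p=k(t-z),\qquad q=\frac{t+z}{k},\qquad k^2=s_0:=\frac{1+v}{1-v}.$$
They satisfy
$$p-q=2\gamma(vt-z),\qquad\partial_p+\partial_q=\gamma(\partial_t+v\partial_z),\qquad s_0\partial_p+\partial_q=k\,\partial_t.\tag{3}$$

For a vector field $X$ let $J[X]^\mu=-T^\mu{}_\nu X^\nu$, where
$$T_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi-g_{\mu\nu}\big(\tfrac12\partial^\lambda\phi\,\partial_\lambda\phi+V\big).$$
By the dominant energy condition, $J[X]$ is future causal whenever $X$ is. With $U=\frac12|\nabla_\perp\phi|^2+V$, the flat currents have the components
$$\bar J[\partial_p]^q=2\phi_p^2,\qquad \bar J[\partial_q]^p=2\phi_q^2,\qquad \bar J[\partial_p]^p=\bar J[\partial_q]^q=U.\tag{4}$$
We also use the identically conserved current
$$I[f]=-f_z\,\partial_t+f_t\,\partial_z,\qquad I[f]^q=2f_p,\qquad I[f]^p=-2f_q.$$

The Bogomolny current of the moving wall is $K=\bar J[\partial_p+\partial_q]+I[W(\phi)]$. Put $A=\phi_p+Y/2$, $B=\phi_q-Y/2$ and $U_0=U-Y^2/2\ge0$. Then
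$$K^q=2A^2+U_0,\qquad K^p=2B^2+U_0,\qquad K^\perp=-(A+B)\nabla_\perp\phi .$$
By the Cauchy–Schwarz inequality, $K^pK^q\ge2U_0(A+B)^2\ge|K^\perp|^2$. Thus $K$ is future causal, and $K^t\approx e$, where
$$e=A^2+B^2+U_0.\tag{5}$$
We call $e$ the excess density. It is the energy density in the rest frame of the wall minus the topological term. It vanishes on $\phi_v$ and its translates, and it controls
$$|(\partial_t+v\partial_z)\phi|^2+|\phi_z-\gamma Y|^2+|\nabla_\perp\phi|^2+(V-\tfrac12Y^2)\le Ce.\tag{6}$$

## III. Scalar fields in the Kerr–Newman spacetime

Let $m>0$ and $a^2+Q^2\le m^2$. In ingoing Kerr–Schild coordinates the metric is
$$g=\bar g+2H\,l\otimes l,\qquad H=\frac{mr-Q^2/2}{r^2+a^2z^2/r^2},$$
$$l=dt+\frac{(rx+ay)\,dx+(ry-ax)\,dy}{r^2+a^2}+\frac{z\,dz}{r},\qquad \frac{x^2+y^2}{r^2+a^2}+\frac{z^2}{r^2}=1.$$
We work in the region $r\ge r_+=m+\sqrt{m^2-a^2-Q^2}$, over which all spatial integrals are taken. There
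$$\det g=-1,\qquad r\le|\mathbf x|\le r+m,\qquad 0\le H\le m/r,\qquad|\partial g|\le Cm/r^2 .$$

We prescribe smooth data for Eq. (1) at a time $t_0\le0$. We assume that $u=\phi-\phi_v$ and $u_t$ have bounded support at $t_0$. **If $a\ne0$, we assume that the data are axially symmetric.** The size of the perturbation is
$$d=\int_{t=t_0}\big(|\partial u|^2+u^2+u^4\big)\,d^3x .$$
The solution is smooth and global (Appendix A). Constants $C,c>0$ may depend on $V$, $v$, $t_0$, the exponents in use, and upper bounds for $m$ and $d$. They never depend on time.

The density of the Killing energy is
$$\rho=J[\partial_t]^t=\tfrac12(1+2H)\phi_t^2+\tfrac12g^{ij}\phi_i\phi_j+V.$$
For $r\ge3m$ we have $\rho\approx|\partial\phi|^2+V$ and $e\le C\rho$. In that region, for $X=\partial_p$ or $\partial_q$,
$$|J[X]-\bar J[X]|\le Cm\rho/r,\qquad|\operatorname{div}J[X]|\le Cm\rho/r^2.\tag{7}$$

**Lemma 1.** *Let $\psi$ be axially symmetric with $\psi_t\ge|\nabla\psi|$. Then $J[\partial_t]\cdot d\psi\ge0$. Moreover, $J[\partial_t]\cdot dr\le0$ on the horizon. Both statements remain true if $V$ is replaced by any nonnegative function.*

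*Proof.* Since $H\ge0$, we have $g^{-1}(d\psi,d\psi)\le\bar g^{-1}(d\psi,d\psi)\le0$. Hence $-g^{\mu\nu}\partial_\nu\psi$ is future causal. The same is true for $\psi=-r$ on the horizon. The vector $X=\partial_t+a(r^2+a^2)^{-1}\partial_\varphi$ is future causal for $r\ge r_+$, so $J[X]\cdot d\psi\ge0$. If $a\neq0$, axial symmetry gives $J[\partial_\varphi]\cdot d\psi=0$. ∎

In particular, $\rho\ge V+\frac12\phi_t^2$. Integrating $\operatorname{div}J[\partial_t]=0$ over backward cones $t+|\mathbf x|\le\text{const}$, we get
$$\int_{|\mathbf x|\le R}\rho(t)\,d^3x\le CR^2,\qquad R\ge\max(t,1).\tag{8}$$
This bound would still allow the black hole to destroy a finite fraction of the wall in its causal future.

To measure the disturbance, we define for $t\ge1$ and $\alpha>1$
$$E_\alpha(t)=t^{1-\alpha}+\int\frac{e\,\mathbf 1_{r\ge3m}+G\rho}{(t+|\mathbf x|)^\alpha}\,d^3x,\qquad G=\Big(\frac{(vt-z)_+}{t+|\mathbf x|}\Big)^2 .\tag{9}$$
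The term $G\rho$ counts the energy left behind the wall, down to the horizon. A bound on $E_\alpha$ improves on Eq. (8) when $\alpha<2$. Finite times are covered by the following lemma, proved in Appendix A.

**Lemma 2.** *For $\alpha>1$ and $t_0\le t\le T$,*
$$\int(1+|\mathbf x|)^{-\alpha}\big(u^2+e\,\mathbf 1_{r\ge3m}\big)\,d^3x\le C_T(m+d).$$
*The function $E_\alpha$ is continuous, and $E_\alpha(t)\le Ct^{1-\alpha}+C_T(m+d)$ for $1\le t\le T$. Only $C_T$ depends on $T$.*

## IV. Weighted energy scheme

The wall is stationary with respect to $\partial_p+\partial_q$, and the black hole with respect to $s_0\partial_p+\partial_q$. We join these vectors by $F\partial_p+\partial_q$, with $F$ growing from $1$ to $s_0$.

Fix $1<\alpha<2$. We call a pair of functions $(F,b)$ on $\mathbb R$ *$\alpha$-admissible* if the following hold for some $s_1\in(1,s_0)$.

1. $F$ is Lipschitz, $F=1$ for $s\le1$, $F=s_0$ for $s\ge s_1$, and $F-1\approx(s-1)^2$ on $[1,s_1]$.
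2. $b$ is smooth with values in $[0,1]$. It equals $1$ on a neighbourhood of $(-\infty,1]$ and is constant for $s\ge s_1$.
3. Almost everywhere, $0\le F'\le\alpha$ and
$$(\alpha F+sF')(\alpha-F')\ge\alpha^2b^2.\tag{10}$$

Given such a pair and a small $\kappa>0$, define for $t>0$
$$n=\kappa(2t+|\mathbf x|),\qquad\tau=\max(q+n,\;n/s_0),\qquad s=1+\frac{p-q}{\tau}.$$
Then
$$\tau\approx t+|\mathbf x|,\qquad\tau_t-|\nabla\tau|\ge c,\qquad|\partial s|\le C/\tau,\qquad F(s)-1\approx G.$$

If $q+n\le n/s_0$, then $-q\ge(1-1/s_0)n$ and $p>0$, so $s>s_0$. Hence $\tau=q+n$ wherever $s\le s_1$.

At $\mathbf x=0$ we have $s=1+(s_0-1)/(1+2k\kappa)$. We fix $\kappa$ so small that this exceeds $s_1$. By homogeneity, $s>s_1$ in a cone $|\mathbf x|\le c_0t$.

Let $R_0\ge4m$ be a large constant, and consider times $t\ge T_*=\max(1,2R_0/c_0)$. Let $\chi_0(\mathbf x)\in[0,1]$ be a smooth radial cutoff, equal to $0$ for $|\mathbf x|\le R_0$ and to $1$ for $|\mathbf x|\ge2R_0$. We set $\chi=\chi_0\,b(s)$ and
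$$P=J\big[F(s)\partial_p+\partial_q\big]+I[\chi W(\phi)],\qquad Z(t)=\int\tau^{-\alpha}W|\partial\chi|\,d^3x .$$
The current $P$ is locally Lipschitz.

**Proposition 3.** *If $(F,b)$ is $\alpha$-admissible, then for $t\ge T\ge T_*$*
$$E_\alpha(t)\le C\Big[E_\alpha(T)+Z(T)+Z(t)+\int_T^tZ(t')\frac{dt'}{t'}\Big].\tag{11}$$

*Proof.* For $|\mathbf x|\le R_0$ we have $P=kJ[\partial_t]$. For $|\mathbf x|\ge R_0$, Eq. (7) gives
$$P=\bar P+O(m\rho/r)+W I[\chi],\tag{12}$$
where
$$\bar P=\chi K+(1-\chi)\bar J[\partial_p+\partial_q]+(F-1)\bar J[\partial_p].$$
All three terms of $\bar P$ are future causal for $\bar g$. Moreover,
$$\bar P^t\approx e+G\rho.\tag{13}$$
Indeed, Eqs. (4) and (5) give $\bar P^t\ge c\,[e+G(\phi_p^2+U)]$ and $\phi_q^2\le2e+U$. The upper bound holds because $1-\chi\le CG$. We now compute the divergence of $\tau^{-\alpha}P$ in two zones.

*The zone $s\ge s_1$.* Here $F\partial_p+\partial_q=k\partial_t$ is a Killing field, so
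$$\operatorname{div}(\tau^{-\alpha}P)=-\alpha\tau^{-\alpha-1}P\cdot d\tau .$$
For $|\mathbf x|\le R_0$ this is nonpositive by Lemma 1. For $|\mathbf x|\ge R_0$ we have $G\ge c$, and therefore $\bar P\cdot d\tau\ge c\bar P^t\ge c\rho$. We choose $R_0$ so large that, in this zone, the term $O(m\rho/r)$ changes $\bar P^t$ and $\bar P\cdot d\tau$ by at most one half. The divergence is then at most $C\tau^{-\alpha-1}W|\partial\chi|$.

*The zone $s<s_1$.* Here $r\approx\tau$, $\chi=b$, $d\tau=dq+dn$, and $\tau\,ds=d(p-q)-(s-1)d\tau$. By Eqs. (7) and (12),
$$\tau^{\alpha+1}\operatorname{div}(\tau^{-\alpha}P)=-\alpha\bar P\cdot d\tau+F'\bar J[\partial_p]\cdot\big(d(p-q)-(s-1)d\tau\big)+O\big(\rho/\tau+W|\partial\chi|\big).$$
We have $\bar P^q=2F\phi_p^2+2bY\phi_p+U$. Using Eq. (4), the first two terms on the right equal
$$-\Big[2(\alpha F+sF')\phi_p^2+2\alpha bY\phi_p+(\alpha-F')U\Big]-\Big[\alpha\bar P+(s-1)F'\bar J[\partial_p]\Big]\cdot dn .$$
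The first bracket is nonnegative by $U\ge Y^2/2$ and Eq. (10). The second bracket is a future causal vector, and $n_t>|\nabla n|$. The whole expression is thus nonpositive.

In both zones, therefore,
$$\operatorname{div}(\tau^{-\alpha}P)\le C\tau^{-\alpha-2}\rho+C\tau^{-\alpha-1}W|\partial\chi|.\tag{14}$$
We integrate this between the times $T$ and $t$. The flux through the horizon leaves the domain, by Lemma 1. A cutoff at $|\mathbf x|\approx R$ produces, by Eq. (8), an error $O(R^{1-\alpha})$ per unit time, which vanishes as $R\to\infty$.

Summing Eq. (8) over dyadic shells gives
$$\int\tau^{-\alpha-1}\rho\,d^3x\le Ct^{1-\alpha},\qquad\int\tau^{-\alpha-2}\rho\,d^3x\le Ct^{-\alpha}.$$
The first bound, with Eqs. (12) and (13), shows that at each time
$$cE_\alpha-C(t^{1-\alpha}+Z)\le\int\tau^{-\alpha}P^t\,d^3x\le C(E_\alpha+Z).$$
By the second bound, the first term on the right of Eq. (14) contributes at most $CT^{1-\alpha}\le CE_\alpha(T)$. This proves Eq. (11). ∎

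It remains to construct admissible pairs and to estimate $Z$. For $b=1$, the equality case of Eq. (10) can be solved parametrically. For $0\le w<1$ put
$$s(w)=\int_0^1\frac{dy}{(1-wy^{\alpha+1})^2},\qquad F_\alpha=\frac1{1-w}-w\,s(w).\tag{15}$$
The function $s(w)$ increases from $1$ to $\infty$, with $s'(0)>0$. Integrating the $y$-derivative of $y(1-wy^{\alpha+1})^{-2}$ gives
$$s+(\alpha+1)w\,s'(w)=(1-w)^{-2}.$$
It follows that $dF_\alpha/ds=\alpha w$ and
$$(\alpha F_\alpha+sF_\alpha')(\alpha-F'_\alpha)=\alpha^2(F_\alpha+ws)(1-w)=\alpha^2 .$$
Thus $F_\alpha$ is a convex function of $s$, with $F_\alpha-1\approx(s-1)^2$ near $s=1$.

**Lemma 4.** *(i) If $v\ge2/5$, then for some $\beta<2$ there is a $\beta$-admissible pair with $b\equiv1$. (ii) For all $0<v<1$ and $1<\alpha<2$ there is an $\alpha$-admissible pair.*

*Proof.* (i) By Eq. (15), $F_\alpha>s$ is equivalent to $s(w)<(1-w^2)^{-1}$. For $\alpha=2$,
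$$s(w)=\sum_{j\ge0}\frac{j+1}{3j+1}w^j .$$
The coefficients decrease, so bounding those with $j\ge4$ by $5/13$ gives
$$s(\tfrac34)\le1+\frac38+\frac{27}{112}+\frac{27}{160}+\frac{405}{832}<2.28<\frac{16}7=\frac1{1-(3/4)^2}.$$
By continuity, the inequality $s(3/4)<16/7$ persists for some exponent $\beta<2$.

The convex function $F_\beta(s)-s$ vanishes at $s=1$ and is positive at $s(3/4)$. It is therefore positive at $s_0\ge7/3>16/7$. Hence $F=\min(F_\beta,s_0)$, extended by $1$ to $s\le1$, reaches the value $s_0$ at some $s_1<s_0$. Where $F'=0$, Eq. (10) holds because $F\ge1$.

(ii) Take $F=F_\alpha$ on $[1,1+2\delta]$. Continue it with slope $\alpha$ until it reaches $s_0$, and keep it constant afterwards. For small $\delta$,
$$1+2\delta<s_1\le1+2\delta+(s_0-1)/\alpha<s_0 .$$
Choose $b=1$ for $s\le1+\delta$ and $b=0$ for $s\ge1+2\delta$. Then Eq. (10) holds on every piece. ∎

If $b\equiv1$, then $\partial\chi$ is supported in a fixed ball, and $Z\le Ct^{-\alpha}$. In general, $Z$ measures the volume behind the wall in which the field is far from the vacuum $-\eta$. An isoperimetric argument (Appendix B) bounds this volume superlinearly.

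**Lemma 5.** *For every $\alpha$-admissible pair, every $\beta\in(1,2)$ and $t\geq T_*$,*
$$Z(t)\le C\,\theta_\beta(t)\,E_\alpha(t),\qquad\theta_\beta(t)=t^{-1}+\big(t^{\beta-2}E_\beta(t)\big)^{1/2}.\tag{16}$$

## V. Results

**Theorem 1.** *Let $V$ satisfy the assumptions of Sec. II, and let $\phi$ be the solution described in Sec. III. Assume one of the following.*

*(a) $v\ge2/5$, with $m$ and $d$ arbitrary.*

*(b) $0<v<1$, and $m+d$ is smaller than a positive constant depending on $V$, $v$ and $t_0$.*

*Then $\sup_{t\ge1}E_\alpha(t)<\infty$ for every $\alpha>1$. In particular, for every $L\geq1$,*
$$\int_{|\mathbf x|\le Lt}\big(e\,\mathbf 1_{r\ge3m}+G\rho\big)\,d^3x=O(t^\alpha),\qquad t\to\infty.\tag{17}$$

Since $V$ fixes the thickness of the wall, case (b) describes a black hole that is small compared with this thickness.

*Proof. Step 1: case (a) with one exponent.* Apply Proposition 3 to the pair from Lemma 4(i), with $T=T_*$. Since $Z\le Ct^{-\beta}$ and $E_\beta(T_*)$ is finite by Lemma 2, the function $E_\beta$ is bounded, with $\beta<2$.

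*Step 2: case (b) with one exponent.* Let $m,d\le1$, and write $E=E_{3/2}$ and $\theta=\theta_{3/2}$. Lemma 4(ii), Proposition 3 and Lemma 5 give, for some $C_1\ge1$,
$$E(t)\le C_1\Big[E(T)+\theta(T)E(T)+\theta(t)E(t)+\int_T^t\theta E\,\frac{dt'}{t'}\Big].$$
Put $M=3C_1$ and suppose that
$$E(T)\le\epsilon_0T^{1/2}.\tag{18}$$
As long as $E\le ME(T)$ on $[T,t]$, we have $\theta(t')\le1/t'+(M\epsilon_0)^{1/2}(T/t')^{1/4}$. Hence
$$E(t)\le C_1E(T)\Big[1+M\big(3/T+6(M\epsilon_0)^{1/2}\big)\Big]\le2C_1E(T),$$
provided that $\epsilon_0$ is small and $T$ is large. By continuity, $E\le ME(T)$ for all $t\ge T$.

By Lemma 2, $E(T)\le CT^{-1/2}+C_T(m+d)$. So Eq. (18) holds if we first fix $T$ large and then take $m+d$ small.

*Step 3: all exponents.* In both cases $E_\beta$ is now bounded for some $\beta\in(1,2)$, so $\theta_\beta\le Ct^{\beta/2-1}$. Let $1<\alpha<2$ and use the pair from Lemma 4(ii). For large $T$, Lemma 5 lets us absorb $Z(t)$ into the left side of Eq. (11). This gives
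$$E_\alpha(t)\le CE_\alpha(T)+C\int_T^t(t')^{\beta/2-2}E_\alpha(t')\,dt'.$$
The kernel is integrable and $E_\alpha(T)$ is finite, so Gronwall's inequality bounds $E_\alpha$. Larger exponents follow because $E_\alpha$ decreases with $\alpha$. ∎

Step 2 used the smallness of $m+d$ only to verify Eq. (18). For arbitrary $v$, $m$ and $d$ we therefore obtain a dichotomy. Either the conclusion of Theorem 1 holds, or $E_{3/2}(t)>\epsilon_0t^{1/2}$ at all late times. The second alternative is the growth rate of a disturbance whose energy is comparable to that of the wall.

The estimate (17) also determines the shape of the wall, as shown in Appendix C.

**Theorem 2.** *Under the assumptions of Theorem 1, let $1<\alpha<2$ and $L\ge1$. For every large $T$, the disc $\mathcal D=\{|x_\perp|\le LT\}$ contains a set $\mathcal B$ of area $O(T^\alpha)$, and there is a function $\xi$ on $\mathcal D\setminus\mathcal B$, such that*
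$$\int_{\mathcal D\setminus\mathcal B}\Big[\frac{\xi^2}{T^2}+\big\|\phi-h\big(\gamma(z-vT-\xi)\big)\big\|_{H^1}^2+\big\|(\partial_t+v\partial_z)\phi\big\|^2_{L^2}\Big]d^2x_\perp=O(T^\alpha).\tag{19}$$
*The norms are taken at $t=T$ and fixed $x_\perp$, over the interval $|z-vT|\le LT$.*

Thus, apart from a fraction $O(T^{\alpha-2})$ of the disc, the field forms a single wall moving with the original velocity. The root mean square error of its profile is $O(T^{\alpha/2-1})$. The root mean square displacement from the plane $z=vT$ is $O(T^{\alpha/2})$. Here $\alpha$ can be taken arbitrarily close to $1$.

## VI. Comparison with the simulations

The initial data of Ref. [8] are the boosted $\phi^4$ kink in Kerr–Schild coordinates, with $z=r\cos\theta$. After a shift of time, they are our data with $d=0$. The velocities used there lie between $0.5$ and $0.999$. Case (a) therefore covers all the Schwarzschild, Kerr and Reissner–Nordström transits simulated in [8], now posed on the whole exterior and for all later times. It also covers extremal holes and holes with both spin and charge.

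The simulations show a ringing structure that stays behind the wall. By Eq. (17), everything in the region $|\mathbf x|\le Lt$, $z\le(v-\delta)t$ has Killing energy $O(t^{1+\epsilon})$, for any $\delta,\epsilon>0$. We do not prove that the ringing decays locally, and the exceptional set $\mathcal B$ includes a neighbourhood of the axis. Our notion of stability is that the disturbance per unit area tends to zero. Pointwise convergence is a stronger property, which remains open.

## VII. Summary

We proved that a planar domain wall recovers its profile, orientation and velocity in the mean after a transit through a Kerr–Newman black hole. For $v\ge2/5$ no smallness is needed. The argument uses only a stationary background and positivity of energy near the hole, so it does not depend on the details of the strong-field dynamics.

Several questions are left open. For $v<2/5$ and large $m$ or $d$ we obtained only a dichotomy, and we do not claim that the value $2/5$ is a physical threshold. We also do not know whether the exponent $1+\epsilon$ can be lowered. For rotating holes without axial symmetry Lemma 1 fails, and massive fields can be superradiantly unstable [16], so that case may behave differently. Finally, we have neglected the gravitational field of the wall.

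## Appendix A: Estimates on bounded time intervals

Global existence for cubic Klein–Gordon equations outside black holes is classical [17]. We recall the argument in our setting.

Cut $H$ off smoothly in $m/2<r<3m/4$. This gives a smooth stationary metric on $\mathbb R^{1+3}$ with uniformly spacelike slices $t=\text{const}$. The modification, and any extension of the data inside the horizon, cannot influence $r\ge r_+$. Since $V\ge0$, the energy of normal observers obeys a Gronwall estimate in backward cones, which bounds $\phi$ in $H^1_{\rm loc}$. By Eq. (2), locally
$$\|V''(\phi)\partial\phi\|_{L^2}\le C(1+\|\phi\|_{L^6}^2)\|\partial\phi\|_{L^6}.$$
The differentiated equation then bounds $\phi$ in $H^2_{\rm loc}\subset L^\infty_{\rm loc}$. The solution therefore stays smooth, and uniqueness preserves axial symmetry.

*Proof of Lemma 2.* The difference $u=\phi-\phi_v$ solves
$$\Box u=V'(\phi)-V'(\phi_v)-f,\qquad f=(\Box-\bar\Box)\phi_v .$$
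We have $|f|\le C(m/r+m/r^2)e^{-c|z-vt|}$. Since $r\ge m$, this gives $\int(1+|\mathbf x|)^{-\alpha}f^2d^3x\le Cm$.

Put
$$N=V(\phi)-V(\phi_v)-V'(\phi_v)u+\Lambda u^2 .$$
Use Taylor's formula for $|u|\le1$ and Eq. (2) for $|u|\ge1$. For a large constant $\Lambda$ we obtain $u^2\le N\le C(u^2+u^4)$ and
$$|V'(\phi)-V'(\phi_v)-V''(\phi_v)u|+\big(V-\tfrac12Y^2\big)(\phi)\le CN,\qquad V(\phi)\le C\big(V(\phi_v)+N\big).$$

Let $J_u$ be the current $J[\partial_t]$ of the field $u$, with $N$ in place of the potential. Lemma 1 applies to it, and $D=J_u^t\ge\frac12u_t^2+N$. A direct computation gives
$$\operatorname{div}J_u=fu_t+2\Lambda uu_t+\partial_t\phi_v\,\big[V'(\phi)-V'(\phi_v)-V''(\phi_v)u\big]\le f^2+CD .$$
Multiply by $(1+t-t_0+|\mathbf x|)^{-\alpha}$ and integrate over backward cones. By Lemma 1, the derivative of the weight and the lateral fluxes have favourable signs. Gronwall's inequality yields
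$$\int(1+|\mathbf x|)^{-\alpha}D\,d^3x\le C_T(m+d).$$

Since $Y$ is Lipschitz and $A$, $B$, $U_0$ vanish on $\phi_v$, we have $e\le CD$ for $r\ge3m$. Everywhere $\rho\le C(D+e^{-c|z-vt|})$, and
$$\int(t+|\mathbf x|)^{-\alpha}G\,e^{-c|z-vt|}\,d^3x\le Ct^{-\alpha}.$$
This proves both estimates. The same bounds with a smaller exponent show that the tails of the integral (9) are small, locally uniformly in $t$. Hence $E_\alpha$ is continuous. ∎

## Appendix B: The volume behind the wall

We prove Lemma 5. The derivative of $\chi_0$ contributes at most $Ct^{-\alpha}\le CE_\alpha/t$ to $Z$. For some $c_1\in(0,1/2]$, the derivative of $b(s)$ is supported in
$$S=\{vt-z\ge c_1(t+|\mathbf x|)\},$$
and there only at points with $|\mathbf x|\ge2R_0$. Let $S'=S\cap\{|\mathbf x|\ge2R_0\}$. It suffices to estimate $\int_{S'}(t+|\mathbf x|)^{-\alpha-1}W\,d^3x$. Note that $G\ge c_1^2$ on $S$.

Where $W\le\sigma/2$, the condition $V''(-\eta)>0$ gives $W\le CV\le C\rho$. This part of the integral is at most $CE_\alpha/t$.

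For the rest, extend $\tilde W=\chi_0W(\phi)$ by zero to $\mathbb R^3$, and put $j=|\nabla\tilde W|\mathbf 1_S$. For $|\mathbf x|\ge R_0$ we have $|\nabla W(\phi)|=Y|\nabla\phi|\le C\rho$. Hence, for $R\ge t$,
$$M_R:=\int\frac{j(\mathbf y)\,d^3y}{(R+|\mathbf y|)^2}\le C\min\big(R^{\alpha-2}E_\alpha,\;R^{\beta-2}E_\beta\big).\tag{B1}$$

A ray starting at $\mathbf x\in S$ in a unit direction $\omega$ with $\omega_z\le-1/2$ stays in $S$. Along it $\phi_v\to-\eta$. By Lemma 2, $\liminf|u|=0$ along almost every such ray, and so $\liminf\tilde W=0$. Integrating along the rays and averaging over $\omega$, we obtain
$$\tilde W(\mathbf x)\le C\int\frac{j(\mathbf y)\,d^3y}{|\mathbf x-\mathbf y|^2}.\tag{B2}$$

Let $\Omega_R=\{\mathbf x\in S':|\mathbf x|\le R,\ W>\sigma/2\}$. Then
$$\int_{\Omega_R}\frac{d^3x}{|\mathbf x-\mathbf y|^2}\le C|\Omega_R|^{1/3}\frac{R^2}{(R+|\mathbf y|)^2}.$$
For $|\mathbf y|\le2R$ this follows by comparison with a ball of the same volume centred at $\mathbf y$. For $|\mathbf y|\ge2R$ it follows from $|\Omega_R|^{2/3}\le CR^2$.

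Integrating Eq. (B2) over $\Omega_R$ now gives $|\Omega_R|\le CR^3M_R^{3/2}$. We sum over $R=2^it$, $i\ge0$, and use both bounds in Eq. (B1):
$$\int_{S'\cap\{W>\sigma/2\}}\frac{W\,d^3x}{(t+|\mathbf x|)^{\alpha+1}}\le C\sum_RR^{2-\alpha}M_R^{3/2}\le CE_\alpha\sum_R\big(R^{\beta-2}E_\beta\big)^{1/2}\le C\theta_\beta E_\alpha.\qquad∎$$

## Appendix C: The profile of the wall

We prove Theorem 2. Here constants may also depend on $L$ and on the solution.

Choose $R_1\ge4m$ so that the initial perturbation vanishes for $|x_\perp|\ge R_1$. For such $x_\perp$ put $\zeta=z-vt$ and
$$\varepsilon(t,x_\perp)=\int_{-LT}^{LT}e\,d\zeta,\qquad\mathcal E(x_\perp)=\varepsilon(T,x_\perp)+\frac1T\int_{t_0}^T\varepsilon\,dt .$$
By Theorem 1 and Lemma 2, the integral of $\mathcal E$ over $\mathcal D\cap\{|x_\perp|\ge R_1\}$ is at most $CT^\alpha$. Let $\mathcal B\subset\mathcal D$ consist of the points with $|x_\perp|<R_1$ or $\mathcal E>\mathcal E_0$, where $\mathcal E_0$ is a small constant. Its area is $O(T^\alpha)$. Fix $x_\perp\in\mathcal D\setminus\mathcal B$.

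*Position.* The identity $\gamma Y^2=\partial_zW-Y(\phi_z-\gamma Y)$ and Eq. (6) give $\int Y^2d\zeta\le C(1+\varepsilon)$. The function
$$X(t)=\int_{-LT}^{LT}\big(W(\phi)-W(\phi_v)\big)\,d\zeta$$
vanishes at $t_0$, and $X'=\int Y(\partial_t+v\partial_z)\phi\,d\zeta$. By the Cauchy–Schwarz inequality,
$$|X(T)|\le CT\sqrt{\mathcal E}.\tag{C1}$$

Since $\int W(\phi_v)\,d\zeta=\sigma LT+O(1)$, the mean value of $W(\phi)$ at time $T$ lies in $[\sigma/4,3\sigma/4]$ when $\mathcal E_0$ is small and $T$ is large. Let $\zeta_0$ be the first point at which $W(\phi)$ belongs to this interval. Define $\xi$ by requiring that $h_\xi=h(\gamma(\zeta-\xi))$ agree with $\phi$ at $\zeta_0$. Then $|\xi-\zeta_0|\le C$.

*Profile.* We use the one-dimensional coercivity of the Bogomolny bound (cf. [18]), which we now derive. Extend $Y|_{[-\eta,\eta]}$ slightly beyond $\pm\eta$ by $-\sqrt{2V}$. The resulting function $\tilde Y$ is smooth, with $\tilde Y'(\eta)<0<\tilde Y'(-\eta)$.

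As long as $\psi=\phi-h_\xi$ stays below a fixed small size, it satisfies
$$\psi'=\gamma\big(\tilde Y(\phi)-\tilde Y(h_\xi)\big)+f_1=\nu(\zeta)\psi+f_1,\qquad\psi(\zeta_0)=0 .$$
Here $\|f_1\|_{L^2}^2\le C\mathcal E$ by Eq. (6). The coefficient $\nu$ is bounded, with $\nu\le-c$ for $\zeta\ge\zeta_0+C$ and $\nu\ge c$ for $\zeta\le\zeta_0-C$. Variation of constants gives
$$|\psi(\zeta)|\le C\int e^{-c|\zeta-\zeta'|}|f_1(\zeta')|\,d\zeta'\le C\sqrt{\mathcal E}.$$
For small $\mathcal E_0$, the smallness assumption therefore persists on the whole interval. Young's inequality and the equation for $\psi$ yield $\|\psi\|_{H^1}^2\le C\mathcal E$.

*Displacement.* We have $|W(\phi)-W(h_\xi)|\le Y(h_\xi)|\psi|+C\psi^2$ and $|\xi|\le LT+C$. Hence $X(T)=-\sigma\xi+O(1)$, and Eq. (C1) gives $\xi^2/T^2\le C(\mathcal E+T^{-2})$.

The last term in Eq. (19) is at most $C\mathcal E$ by Eq. (6). Integrating the three bounds over $\mathcal D\setminus\mathcal B$ proves Eq. (19). ∎
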